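\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb Z_2}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof of EPPA for semigeneric tournaments]{A short proof of EPPA for the $n$-partite and semigeneric tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubi\v cka, Jahel, Kone\v cn\'y, and Sabok showed that finite $n$-partite tournaments and finite semigeneric tournaments have the extension property for partial automorphisms (EPPA). We derive both theorems from one construction and one short lemma, supplemented in the semigeneric case by a counting argument. The witnesses obtained in this way also shorten the proof of ample generics.
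\end{abstract}
\maketitle

\section{Introduction}
A \emph{partial automorphism} of a structure $\str A$ is an isomorphism between two of its induced substructures. A structure $\str B$ which has $\str A$ as an induced substructure is an \emph{EPPA-witness} for $\str A$ if each such isomorphism is the restriction of an automorphism of $\str B$. A class of finite structures has the \emph{extension property for partial automorphisms} (\emph{EPPA}) if it contains an EPPA-witness for each of its members.

Directed graphs in this paper have no loops and at most one edge between any two vertices. In any directed graph we define $e(x,y)\in\Z$ to be $1$ if an edge goes from $x$ to $y$, and $0$ otherwise. Thus $x$ and $y$ are \emph{adjacent} exactly when $e(x,y)+e(y,x)=1$. For $n\in\{2,3,\ldots,\omega\}$, an \emph{$n$-partite tournament} is a directed graph in which non-adjacency is an equivalence relation with at most $n$ classes, its \emph{parts}. An $\omega$-partite tournament is \emph{semigeneric} if
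\begin{equation}\label{eq:parity}
e(x,y)+e(x,y')+e(x',y)+e(x',y')=0
\end{equation}
whenever $x,x'$ share a part and $y,y'$ share a part. (This is automatic if $x=x'$, if $y=y'$, or if the two parts coincide.)

The study of EPPA began with Hrushovski's theorem for graphs~\cite{Hru92}. The classes above come from Cherlin's list of homogeneous directed graphs~\cite{Che98}, and for them the problem was solved by Hubi\v cka, Jahel, Kone\v cn\'y, and Sabok~\cite{HJKS24} (see also the extended abstract~\cite{HJKS19}). We give short proofs of their two theorems, using no outside results.

\begin{theorem}[\cite{HJKS24}]\label{thm:partite}
Finite $n$-partite tournaments have EPPA, for each $n\in\{2,3,\ldots,\omega\}$.
\end{theorem}

\begin{theorem}[\cite{HJKS24}]\label{thm:semigeneric}
Finite semigeneric tournaments have EPPA.
\end{theorem}

A countable structure $\str M$ has \emph{ample generics} if, for each $m\geq1$, the action of $\Aut(\str M)$ on $\Aut(\str M)^m$ by simultaneous conjugation has a comeagre orbit. In Section~\ref{sec:ample} we also recover the main application of the two theorems.

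\begin{theorem}[\cite{HJKS24}]\label{thm:ample}
The \Fraisse{} limits of the finite $\omega$-partite tournaments and of the finite semigeneric tournaments have ample generics. For $2\leq n<\omega$, no conjugacy class is dense in the automorphism group of the \Fraisse{} limit of the finite $n$-partite tournaments.
\end{theorem}

\subsection{Relation to earlier work}
As far as we know, the original proofs are the only ones so far. They use a separate construction for each theorem. In the semigeneric one, every vertex carries two valuation functions of different kinds. Three families of automorphisms are introduced and verified, and a further analysis determines which product of them extends a given partial automorphism.

Our starting point is that this second construction can be avoided. The $n$-partite construction makes sense for any directed graph, and \emph{when applied to a tournament it returns a semigeneric tournament}. It remains to choose the tournament and the embedding, and we do so in such a way that the required permutation of the parts exists by counting. We never have to write an automorphism down: we extend the partial automorphism to a map which may reverse some edges, and Lemma~\ref{lem:repair} repairs that map.

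The ingredients have the following sources. Valuation functions go back to Hodkinson and Otto~\cite{HO03}; their $\Z$-valued form appears in~\cite{EHKN20,HKN22}. Up to a change of coordinates, $\str G^*$ below is the witness of~\cite[Section~3]{HJKS24}. Maps like our $\theta_{\pi,c}$, and a relative of Lemma~\ref{lem:repair} for domains with at most one vertex in each fibre, are used for two-graphs by Brenner, Hubi\v cka, and Kone\v cn\'y~\cite{BHK26}. The functions $f_q$ of Section~\ref{sec:semig} encode the equivalence relations studied in~\cite{JLNW14}. Finally, the idea of realising all types equally often in order to match them by counting comes from Hrushovski~\cite{Hru92} and Herwig~\cite{Her95}; here it is applied to parts instead of vertices.

\section{An extension lemma}\label{sec:lemma}
Throughout this section $\str G$ is a finite directed graph, and $N(p)$ is the set of vertices adjacent to $p\in G$.

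\subsection{Witness construction}
The vertices of the directed graph $\str G^*$ are the pairs $(p,\chi)$ with $p\in G$ and $\chi\colon N(p)\to\Z$. Those with first coordinate $p$ form the \emph{fibre over $p$}. We make $(p,\chi)$ and $(q,\xi)$ adjacent exactly when $p$ and $q$ are, and in that case we put
\begin{equation}\label{eq:star}
e\bigl((p,\chi),(q,\xi)\bigr)=e(p,q)+\chi(q)+\xi(p).
\end{equation}
Exchanging the two vertices adds $1$ to the right-hand side, so every edge receives exactly one direction.

\subsection{Automorphisms of $\str G^*$}
Let $\pi$ be a permutation of $G$ which preserves adjacency and non-adjacency, but not necessarily directions. Let $c=(c_p)_{p\in G}$ be any family of functions $c_p\colon N(p)\to\Z$. Then
$$\theta_{\pi,c}(p,\chi)=\bigl(\pi(p),\,(\chi+c_p)\circ\pi^{-1}\bigr)$$
defines a permutation of $G^*$ which again preserves adjacency and non-adjacency.

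\begin{lemma}\label{lem:repair}
If a partial automorphism $\varphi$ of $\str G^*$ is a restriction of some $\theta_{\pi,c}$, then it extends to an automorphism of $\str G^*$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_{\pi,c}$. For adjacent $x=(p,\chi)$ and $y=(q,\xi)$, equation~\eqref{eq:star} gives
$$e(\theta(x),\theta(y))+e(x,y)=e(\pi(p),\pi(q))+e(p,q)+c_p(q)+c_q(p).$$
The right-hand side does not involve $\chi$ or $\xi$. Hence $\theta$ either preserves all edges between the fibres over $p$ and $q$, or reverses them all.

Suppose that it reverses them. Since $\varphi\subseteq\theta$ reverses no edge, the domain of $\varphi$ misses one of the two fibres, say the one over $p$. Add $1$ to $c_p(q)$. The new map still extends $\varphi$, it preserves the edges between these two fibres, and the right-hand side above is unchanged for every other pair of fibres. After doing this for each reversed pair we have an automorphism.
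\end{proof}

\section{EPPA for $n$-partite tournaments}\label{sec:npart}
Here we apply the construction to the given structure itself.

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $\str A$ be a finite $n$-partite tournament. A witness for an extension of $\str A$ is also a witness for $\str A$, so we may enlarge the parts and assume that they have equal size. Then $\str A^*$ is an $n$-partite tournament, its parts being the preimages of the parts of $\str A$. By~\eqref{eq:star} we may identify $\str A$ with its copy $\{(x,0):x\in A\}$.

A partial automorphism $\varphi$ of $\str A$ induces a partial injection on the set of parts. Extend this injection to a permutation of the parts, and then extend $\varphi$, part by part, to a permutation $\pi$ of $A$ which maps parts onto parts. Now $\theta_{\pi,0}$ extends $\varphi$, and Lemma~\ref{lem:repair} applies.
\end{proof}

\section{EPPA for semigeneric tournaments}\label{sec:semig}
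This time the vertices of $\str G$ will stand for the parts of the witness.

\begin{observation}\label{obs:semig}
If $\str T$ is a finite tournament, then $\str T^*$ is a semigeneric tournament whose parts are the fibres.
\end{observation}
\begin{proof}
Two vertices are non-adjacent exactly when they lie in one fibre. If we substitute~\eqref{eq:star} into~\eqref{eq:parity} for two different fibres, every term occurs an even number of times.
\end{proof}

Let $\str A$ be a finite semigeneric tournament with $k$ parts.

\subsection{Witness construction}
Choose a set $R\subseteq A$ containing one vertex from each part, and let $\bar x\in R$ be the representative of the part of $x$. For $q\in R$ define $f_q\colon A\to\Z$ by
$$f_q(x)=e(x,q)+e(\bar x,q)=e(q,x)+e(q,\bar x).$$
Condition~\eqref{eq:parity} for $x,\bar x,y,\bar y$ then says that, for all $x,y\in A$,
\begin{equation}\label{eq:coord}
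e(x,y)=e(\bar x,\bar y)+f_{\bar y}(x)+f_{\bar x}(y).
\end{equation}

By adding new indices, extend $(f_q)_{q\in R}$ to a family $(f_q)_{q\in T}$ in which \emph{every function $A\to\Z$ occurs exactly $k$ times}. Let $\str T$ be any tournament on $T$ which agrees with $\str A$ on $R$. Our witness is $\str T^*$. Define $\psi\colon A\to T^*$ by
$$\psi(x)=(\bar x,\chi_x),\qquad\text{where }\chi_x(q)=f_q(x)\text{ for }q\in T\setminus\{\bar x\}.$$
Comparing~\eqref{eq:star} with~\eqref{eq:coord}, we see that $\psi$ preserves $e$. It is also injective: if $x\neq y$ share a part, then $f_q(x)\neq f_q(y)$ for some $q\in T$, and $q\neq\bar x$ because $f_{\bar x}$ vanishes on that part. So $\psi$ is an embedding.

\subsection{Extending partial automorphisms}
Let $\varphi$ be a partial automorphism of $\str A$ with domain $D$, and put $I=\{\bar x:x\in D\}$. The action of $\varphi$ on parts is the injection $\iota\colon I\to R$ given by $\iota(\bar x)=\overline{\varphi(x)}$. For $g,h\colon D\to\Z$, write $g\sim h$ if $g(x)+h(x)$ depends only on $\bar x$. This is an equivalence relation.

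\begin{lemma}\label{lem:count}
The map $\iota$ extends to a permutation $\pi$ of $T$ such that $f_q\rest_D\sim f_{\pi(q)}\circ\varphi$ for every $q\in T$.
\end{lemma}
\begin{proof}
First let $q\in I$, say $q=\bar y$ with $y\in D$. Using~\eqref{eq:coord} twice, we have, as functions of $x\in D$,
\begin{equation}\label{eq:old}
f_q(x)\sim e(x,y)=e(\varphi(x),\varphi(y))\sim f_{\iota(q)}(\varphi(x)).
\end{equation}
Next, every function $D\to\Z$ occurs exactly $k2^{|A|-|D|}$ times in each of the families $(f_q\rest_D)_{q\in T}$ and $(f_q\circ\varphi)_{q\in T}$. So for each $\sim$-class $K$ the sets
$$U_K=\{q\in T:f_q\rest_D\in K\}\quad\text{and}\quad V_K=\{q\in T:f_q\circ\varphi\in K\}$$
have the same size. By~\eqref{eq:old}, $\iota$ maps $I\cap U_K$ injectively into $V_K$. Extend this map to a bijection $U_K\to V_K$. The sets $U_K$ partition $T$, and so do the sets $V_K$, hence the union of these bijections is the required $\pi$.
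\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semigeneric}]
Take $\pi$ from Lemma~\ref{lem:count}. It preserves adjacency and non-adjacency because $\str T$ is a tournament. By the same lemma, the formula
$$c_{\bar x}(q)=f_q(x)+f_{\pi(q)}(\varphi(x))\qquad(x\in D,\ q\in T\setminus\{\bar x\})$$
defines $c_p$ unambiguously for $p\in I$. Put $c_p=0$ for $p\notin I$. For $x\in D$ we now have $\pi(\bar x)=\overline{\varphi(x)}$ and $\chi_x(q)+c_{\bar x}(q)=\chi_{\varphi(x)}(\pi(q))$, that is,
$$\theta_{\pi,c}(\psi(x))=\psi(\varphi(x)).$$
By Lemma~\ref{lem:repair}, the partial automorphism $\psi\varphi\psi^{-1}$ extends to an automorphism of $\str T^*$. Thus $\str T^*$, which is semigeneric by Observation~\ref{obs:semig}, is an EPPA-witness for the copy $\psi(\str A)$ of $\str A$.
\end{proof}

\section{Ample generics}\label{sec:ample}
The strategy and the amalgams in this section are those of~\cite[Sections~4 and~6]{HJKS24}. The saving is that $\str T^*$ can be used as it stands, whereas the original witness first has to be replaced by a quotient.

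\subsection{Background}
An \emph{$m$-system} over a class $\mathcal C$ is a member of $\mathcal C$ together with an $m$-tuple of its partial automorphisms. An embedding of $(\str A,\varphi_1,\ldots,\varphi_m)$ into $(\str A',\varphi'_1,\ldots,\varphi'_m)$ is an embedding $\alpha\colon\str A\to\str A'$ with $\alpha\varphi_j\subseteq\varphi'_j\alpha$ for all $j$. We use the following special case of a criterion of Kechris and Rosendal.

\begin{theorem}[{\cite[Theorem~6.2]{KR07}}]\label{thm:kr}
Let $\mathcal C$ be a \Fraisse{} class of finite structures. Suppose that, for every $m\geq1$, any two $m$-systems over $\mathcal C$ embed into a common one, and every $m$-system embeds into an $m$-system $S$ such that any two $m$-systems extending $S$ can be amalgamated over $S$. Then the \Fraisse{} limit of $\mathcal C$ has ample generics.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ample}}
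Let $\mathcal C$ be the class of finite $\omega$-partite tournaments or that of finite semigeneric tournaments. In the first case, call every member of $\mathcal C$ a \emph{base}. In the second, the bases are the structures $\str T^*$ with $\str T$ a finite, possibly empty, tournament.

\begin{lemma}\label{lem:apa}
Let $\str B_1,\str B_2\in\mathcal C$ intersect in a common substructure $\str A$ which is a base. There is $\str C\in\mathcal C$ on $B_1\cup B_2$, extending both, such that $g_1\cup g_2\in\Aut(\str C)$ whenever $g_1\in\Aut(\str B_1)$ and $g_2\in\Aut(\str B_2)$ restrict to the same automorphism of $\str A$.
\end{lemma}
\begin{proof}
Call a part of $\str B_i$, and each of its vertices, \emph{old} if the part meets $A$, and \emph{new} otherwise. The parts of $\str C$ are obtained by merging old parts which contain the same part of $\str A$. We have to direct the edges between $x\in B_1\setminus A$ and $y\in B_2\setminus A$ lying in different parts. In the $\omega$-partite case we direct them all from $x$ to $y$, a rule which $g_1\cup g_2$ preserves.

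In the semigeneric case let $\str A=\str T^*$. By~\eqref{eq:star}, the part of an old vertex $x\in B_i$ contains exactly one vertex $r(x)\in A$ which has the same edges as $x$ to all the vertices $(q,0)$, $q\in T$. By~\eqref{eq:parity},
\begin{equation}\label{eq:twin}
\text{$x$ and $r(x)$ have the same edges to all old vertices of $\str B_i$.}
\end{equation}
This property characterises $r(x)$ among the vertices of $A$ in its part, so $r$ fixes $A$ pointwise and commutes with $g_1\cup g_2$. Put $r(x)=x$ for new $x$. For $x\in B_1\setminus A$ and $y\in B_2\setminus A$ in different parts, set $e(x,y)=1$ if both are new, and $e(x,y)=e(r(x),r(y))$ otherwise. Again $g_1\cup g_2$ preserves this rule.

It remains to check~\eqref{eq:parity} for two parts $X,Y$ of $\str C$. If one is a new part of $\str B_1$ and the other a new part of $\str B_2$, all edges between them go the same way. Otherwise we may assume by symmetry that neither is a new part of $\str B_1$. Consider the map $X\cup Y\to B_2$ which acts as $r$ on vertices of $B_1$ and fixes vertices of $B_2$. It keeps each vertex in its part, and it preserves $e$ by~\eqref{eq:twin} and the rule above. So~\eqref{eq:parity} is inherited from $\str B_2$.
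\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
By Sections~\ref{sec:npart} and~\ref{sec:semig}, every $m$-system embeds into a system $S$ consisting of a base and $m$ of its automorphisms. Given two extensions of $S$, use EPPA to make their partial automorphisms total, and amalgamate them by Lemma~\ref{lem:apa}. The same argument over the empty base gives joint embedding. Hence Theorem~\ref{thm:kr} applies.

For finite $n\geq2$, the automorphisms of the limit which map each of its $n$ parts to itself form a clopen normal subgroup, which is proper by homogeneity. Every conjugacy class misses either this subgroup or its complement, so none is dense.
\end{proof}

\section{Conclusion}
For a semigeneric tournament $\str A$ with $k$ parts, our witness has $t=k2^{|A|}$ parts, each of size $2^{t-1}$. Exponentially many parts are necessary in general~\cite[Example~5.2]{HJKS24}. In the terminology of that paper, $\str T^*$ is saturated and twinless; its Section~7 asks for a construction of such a witness which does not pass through a quotient.

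\subsection{Coherent EPPA}
Lemmas~\ref{lem:repair} and~\ref{lem:count} both involve arbitrary choices. A witness is \emph{coherent}~\cite{SS20} if extensions $\Psi(\varphi)$ can be chosen so that $\Psi(\varphi'\varphi)=\Psi(\varphi')\Psi(\varphi)$ whenever the range of $\varphi$ is the domain of $\varphi'$. Whether semigeneric tournaments have coherent witnesses is asked in~\cite{HJKS24}. We note that no construction can provide them in general.

\begin{observation}
Let $\str A$ have parts $\{a,b,c\}$ and $\{v\}$, with $e(a,v)\neq e(b,v)$. Then $\str A$ is semigeneric and has no coherent semigeneric EPPA-witness.
\end{observation}
\begin{proof}
Condition~\eqref{eq:parity} is trivial for $\str A$. Let $\varphi$ be the transposition $(a\,b)$ on $D=\{a,b,c\}$. In a coherent witness $\Psi(\mathrm{id}_D)$ is idempotent, hence the identity, so $\tau=\Psi(\varphi)$ satisfies $\tau^2=\mathrm{id}$. As $\tau$ cannot exchange the ends of an edge, $v$ and $\tau(v)$ share a part. But $e(a,\tau(v))=e(b,v)$ and $e(c,\tau(v))=e(c,v)$, so~\eqref{eq:parity} fails for $a,c,v,\tau(v)$.
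\end{proof}

We claim no priority for this obstruction. Kwiatkowska, Sullivan, and Winkel~\cite{KSW25} proved the related fact that the automorphism group of the generic semigeneric tournament is not universal, and a separation of EPPA from coherent EPPA by generalised semigeneric structures is announced in~\cite{BHK26}.

\end{document}
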